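\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\Kmu}{\mathsf{K}_\mu}
\newcommand{\Ktwo}{\mathsf{K}^{\leftrightarrow}_\mu}
\newcommand{\Hmu}{\mathsf{H}_\mu}
\newcommand{\FOmu}{\mathsf{FO}_\mu}
\newcommand{\un}{\mathsf{u}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\gd}{\mathrm{gd}}
\newcommand{\ii}{\bar{\imath}}
\newcommand{\jj}{\bar{\jmath}}

\begin{document}

\title[Formulas that Read Trees]{Formulas that Read Trees:\\ Completeness for Two-Way and Guarded Fixed-Point Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

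\begin{abstract}
We prove that Kozen's axiomatization, together with the usual axioms for converse, is complete for the two-way modal $\mu$-calculus. In the proof, each fixed point is represented by an object of the base system which reads its input from the root, and this object is fed to the operation already constructed for the body of the fixed point.

The argument is developed in three stages: the two-way calculus, its extension by nominals, and finally guarded and guarded negation fixed-point logic, where we show that first-order logic with closure and induction proves every validity.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove a completeness theorem for the two-way $\mu$-calculus, the extension of modal logic by least fixed points and by modalities which follow a relation backwards. Kozen \cite{Kozen83} axiomatized the one-way $\mu$-calculus by a closure axiom and an induction rule, and Walukiewicz \cite{Wal} proved this system complete. We show that it remains complete in the presence of converse, once the usual axioms $\phi\to[a]\dia{\breve a}\phi$ are added.

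The two-way calculus is decidable \cite{Vardi} but lacks the finite model property \cite{Streett}. Complete systems for it are known which use an infinitary rule \cite{AJL} or annotated cyclic proofs \cite{AELMV,KV}. For the induction rule itself, completeness is known for propositional dynamic logic with converse and for certain flat fragments \cite{EnqvistFlat}. To our knowledge the question for the full language has remained open.

Our method has a parallel in Towsner's ordinal analysis of a fragment of the arithmetic $\mu$-calculus \cite{Towsner}; see also \cite{TownsnerFull}. Building on Buchholz's $\Omega$ rule \cite{Buchholz}, he interprets induction by a function on proofs which substitutes an arbitrary formula for a fixed point. Such a function only reads its argument from the root, so he can write it down as an object of the same kind as its arguments. It then lifts to larger systems, and it can be applied to objects which themselves contain functions. This is what lets him handle nested fixed points. Our formulas also read a tree from the root, but they are finite-state, and need neither his infinitary calculus nor his ordinal terms.

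We proceed in three steps. The first is the two-way calculus (Theorem \ref{thm:twoway}). A one-way model can be unravelled into a tree and then given its missing backward edges. We look for finitely many axioms, which we call a \emph{certificate}, guaranteeing that this does not change the truth of a given formula. A certificate for $\psi(X)$ is schematic in $X$, so it acts as a function which accepts any formula. The true two-way fixed point of $\psi$ can be \emph{flattened} to a one-way formula, which reads the tree from the root. Applying the certificate to this formula, and to $\mu X.\psi$ itself, gives a certificate for $\mu X.\psi$. The result is again a finite set of axioms, so the step can be repeated through any amount of nesting and alternation.

The second step adds nominals and a universal modality, giving the hybrid $\mu$-calculus of \cite{SV} (Theorem \ref{thm:hybrid}). A cyclic system for its converse-free version appears in \cite{EnqvistHybrid}. The point of this step is that the model we build need not be a tree, provided that it is definable in one.

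The third step leaves modal logic. We show that first-order logic with closure and induction proves every valid formula of guarded fixed-point logic \cite{GW} and of guarded negation fixed-point logic \cite{BCS}, and refutes every unsatisfiable one (Theorem \ref{thm:guarded}). These logics are known to be decidable, but we know of no earlier completeness theorem for induction in them. The derivations we obtain may pass through unguarded formulas.

We use two substantial results without proof: Walukiewicz's completeness theorem and a theorem of Janin and Walukiewicz \cite{JW}. Several other ideas have precedents. De Giacomo \cite{DeGiacomo} eliminated converse from dynamic logic by assuming finitely many converse axioms, and Vardi \cite{Vardi} converted two-way tree automata into one-way automata. Applying induction to a formula assembled from monadic types goes back at least to Doets \cite{Doets}. The passage between guarded structures and modal trees follows Gr\"adel, Hirsch and Otto \cite{GHO}.

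\section{The $\mu$-Calculus}

\subsection{Language}

Fix a finite set $\mathbb{A}$ of modalities with an involution $a\mapsto\breve a$, and a countably infinite set of letters. We allow $\breve a=a$, so symmetric relations are included as a special case.

\begin{definition}
The formulas are given by:
\begin{itemize}
\item $\top$ and each letter are formulas,
\item if $\phi,\psi$ are formulas and $a\in\mathbb{A}$ then $\neg\phi$, $\phi\wedge\psi$ and $[a]\phi$ are formulas,
\item if every free occurrence of the letter $X$ in $\psi$ lies under an even number of negations then $\mu X.\psi$ is a formula.
\end{itemize}
\end{definition}

We write $\dia{a}\phi$ for $\neg[a]\neg\phi$ and use the other connectives as abbreviations. Formulas are identified up to renaming of bound letters. We write $\phi[\theta/X]$ for capture-avoiding substitution, and use the same notation for sets of formulas.

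\begin{definition}
A \emph{model} $M$ consists of a nonempty set of points, a binary relation $R_a$ for each $a\in\mathbb{A}$, and a set of points for each letter. It is \emph{two-way} if $R_{\breve a}=R_a^{-1}$ for every $a$.

We write $\phi^M$ for the set of points at which $\phi$ is true. When a letter $X$ has been distinguished, $\psi^M(S)$ is the set of points at which $\psi$ is true after $X$ is reinterpreted as $S$. Thus $(\mu X.\psi)^M$ is the least $S$ with $\psi^M(S)\subseteq S$.

We write $M\vDash H$ if every formula in $H$ is true at every point of $M$. We write $H\vDash\chi$ if $M\vDash\{\chi\}$ for every countable model $M$ with $M\vDash H$.
\end{definition}

In a general model, $R_a$ and $R_{\breve a}$ are unrelated. In particular, $H\vDash\chi$ is a statement about the ordinary one-way $\mu$-calculus.

\subsection{Inference Rules}

The axioms of Kozen's system $\Kmu$ are the propositional tautologies and all formulas
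\[
[a](\phi\to\psi)\to([a]\phi\to[a]\psi),\qquad\qquad \mathrm{Cl}\colon\ \psi[\mu X.\psi/X]\to\mu X.\psi .
\]
Its rules are
\[
\frac{\phi\qquad\phi\to\psi}{\psi},\qquad\qquad
\frac{\phi}{[a]\phi},\qquad\qquad
\mathrm{Ind}\colon\ \frac{\psi[\theta/X]\to\theta}{(\mu X.\psi)\to\theta}.
\]

The following is Walukiewicz's completeness theorem \cite{Wal}. Countable models suffice by the finite model theorem \cite{Kozen88}.

\begin{theorem}\label{thm:wal}
A formula which is true at every point of every countable model is provable in $\Kmu$.
\end{theorem}

\subsection{The Theory $\Ktwo$}

\begin{definition}
A \emph{theory} is a set of formulas which contains the axioms of $\Kmu$ and is closed under its three rules.

A \emph{converse axiom} is a formula $\phi\to[a]\dia{\breve a}\phi$. The least theory containing all converse axioms is $\Ktwo$.
\end{definition}

The formulas true throughout a given model form a theory, so $\Ktwo$ is sound for two-way models. Note also that a substitution instance of a converse axiom is a converse axiom.

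\section{Formulas as Readers of Trees}

In this section we turn an arbitrary model into a two-way tree. We then show that, given finitely many converse axioms, any monadic second-order (MSO) property of the nodes of this tree is expressed by a formula evaluated in the original model.

\subsection{Trees}

A \emph{rooted tree} is a model, with a constant naming the root, in which the $R_a$ are pairwise disjoint and their union is the child relation of a tree. If $(t,u)\in R_a$, we call $u$ an $a$-child of $t$.

\begin{definition}
Let $s$ be a point of a countable model $M$. The \emph{expansion} $E(M,s)$ is the rooted tree whose nodes are the sequences
\[
t=s_0\,(a_1,n_1,s_1)\cdots(a_m,n_m,s_m)
\]
with $s_0=s$, $n_i\in\mathbb{N}$ and $(s_{i-1},s_i)\in R_{a_i}$. We set $e(t)=s_m$. The $a$-children of $t$ are the nodes $t\,(a,n,s')$, and the letters true at $t$ are those true at $e(t)$.

The two-way model $T(M,s)$ has the same nodes and letters. In it, $(t,u)\in R_a$ if $u$ is an $a$-child of $t$ or $t$ is an $\breve a$-child of $u$.

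When $M$ and $s$ are understood, we write $T$ for $T(M,s)$ and set
\[
\|\chi\|=\{t\mid e(t)\in\chi^M\}.
\]
\end{definition}

So each formula $\chi$ determines two sets of nodes. The set $\chi^T$ is computed in the two-way tree, while $\|\chi\|$ is computed in $M$ and copied over. By construction, $t\in\|\dia{a}\chi\|$ exactly when some $a$-child of $t$ is in $\|\chi\|$.

\begin{lemma}\label{lem:step}
Suppose $M\vDash\{\chi\to[\breve a]\dia{a}\chi\}$. Then a node $t$ has an $R_a$-successor in $T$ belonging to $\|\chi\|$ if and only if $t\in\|\dia{a}\chi\|$.
\end{lemma}
\begin{proof}
The only case to check is where the successor is the parent $v$ of $t$. Then $t$ is an $\breve a$-child of $v$, so $e(t)$ is an $R_{\breve a}$-successor of $e(v)$. Since $\chi$ is true at $e(v)$, the axiom makes $\dia{a}\chi$ true at $e(t)$.
\end{proof}

We need the following result, which is the main lemma behind the expressive completeness theorem of Janin and Walukiewicz \cite{JW}.

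\begin{theorem}\label{thm:jw}
For every MSO sentence $\tau$ in the language of rooted trees there is a formula $\tau^\circ$, using only the letters of $\tau$, such that for every countable $M$ and every point $s$,
\[
s\in(\tau^\circ)^M\quad\text{if and only if}\quad E(M,s)\vDash\tau .
\]
\end{theorem}

The formula $\tau^\circ$ describes an automaton which reads the tree one node at a time, starting at the root and never moving back.

Fix a finite set of letters. For rooted trees $U,U'$, write $U\equiv_nU'$ if they satisfy the same MSO sentences of quantifier rank at most $n$ in these letters. There are finitely many equivalence classes, the \emph{$n$-types}, and each is defined by a sentence. The relation $\equiv_n$ is characterized by the $n$-round Ehrenfeucht--Fra\"iss\'e game for MSO \cite[Chapter 7]{Libkin}. The next lemma is a standard instance of the composition method \cite{Shelah}.

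\begin{lemma}\label{lem:composition}
Suppose the roots of $U$ and $U'$ satisfy the same letters. Suppose also that some bijection between the children of the two roots preserves the modality of each edge and the $n$-type of each subtree. Then $U\equiv_nU'$.
\end{lemma}
\begin{proof}
Duplicator fixes a winning strategy for each matched pair of subtrees. She answers a root by the other root, and any other node by the strategy for its subtree. She answers a set by the union of the answers to its intersections with the subtrees, including the root if the given set does. Each subgame lasts at most $n$ rounds. The roots of the subtrees are named by constants in the subgames, so the edges leaving the main root are preserved as well.
\end{proof}

\subsection{The $\flat$ Operation}

Theorem \ref{thm:jw} only speaks about the root. At any other node, the part of the tree lying behind it could affect the answer. The converse axioms prevent this: they ensure that whatever lies behind a node has the same type as something in front of it.

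\begin{theorem}[Flattening]\label{thm:flat}
Let $\alpha(x)$ be an MSO formula in the language of models, with one free first-order variable. There are a formula $\alpha^\flat$ and a finite set $C_\alpha$ of converse axioms, using only the letters of $\alpha$, with the following property. If $M$ is countable and $M\vDash C_\alpha$ then, for every point $s$,
\[
\{t\mid T(M,s)\vDash\alpha(t)\}=\|\alpha^\flat\| .
\]
\end{theorem}
\begin{proof}
For a node $t$ of $T$, let $T^t$ be the rooted tree obtained by making $t$ the root. That is, $u$ is an $a$-child of $v$ in $T^t$ if $(v,u)\in R_a$ in $T$ and $u$ is farther from $t$ than $v$ is. Let $\alpha'$ be obtained from $\alpha$ by replacing $x$ with the root constant and each $R_a(y,z)$ with $R_a(y,z)\vee R_{\breve a}(z,y)$. Then $T\vDash\alpha(t)$ if and only if $T^t\vDash\alpha'$.

Let $n$ be the quantifier rank of $\alpha'$, and consider $n$-types in the letters of $\alpha$. We set
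\[
\alpha^\flat=(\alpha')^\circ,\qquad
C_\alpha=\{\tau^\circ\to[a]\dia{\breve a}\tau^\circ\mid a\in\mathbb{A},\ \tau\text{ an $n$-type}\}.
\]
By Theorem \ref{thm:jw}, it suffices to show that $T^t\equiv_nE(M,e(t))$ for every $t$. We do this by induction on the length of $t$. At the root the two trees are equal.

Let $t$ be an $a$-child of $v$ in $E(M,s)$. The tree $T^t$ is a copy of $E(M,e(t))$ with one extra subtree $U$ attached to the root by an $\breve a$-edge. Here $U$ is $T^v$ with the subtree at $t$ deleted. The root of $T^v$ has infinitely many $a$-children whose subtrees are isomorphic to the deleted one, so $U\cong T^v$. By the inductive hypothesis, $U$ therefore has the same $n$-type $\tau$ as $E(M,e(v))$.

It follows that $\tau^\circ$ is true at $e(v)$. Since $M\vDash C_\alpha$, the point $e(t)$ has an $R_{\breve a}$-successor at which $\tau^\circ$ is true. Hence the root of $E(M,e(t))$ already has infinitely many $\breve a$-children whose subtrees have type $\tau$. Adding one more does not change their number, so Lemma \ref{lem:composition} gives $T^t\equiv_nE(M,e(t))$.
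\end{proof}

\subsection{Lifting}

A one-way consequence $H\vDash\chi$ is witnessed by a single finite derivation in $\Kmu$. This derivation turns proofs of $H$ into a proof of $\chi$, and it does so in every larger theory, whatever new axioms the proofs of $H$ may use.

\begin{lemma}\label{lem:lift}
If $\mathfrak{T}$ is a theory, $H\subseteq\mathfrak{T}$ is finite and $H\vDash\chi$, then $\chi\in\mathfrak{T}$.
\end{lemma}
\begin{proof}
Let $\eta=\bigwedge H$, and let $\beta=\mu Z.(\neg\eta\vee\bigvee_a\dia{a}Z)$ with $Z$ fresh. If $\beta$ is false at a point of a countable model, the submodel generated by that point satisfies $H$, and hence $\chi$. Passing to a generated submodel does not change truth. So $\neg\beta\to\chi$ is true in all countable models, and it belongs to $\mathfrak{T}$ by Theorem \ref{thm:wal}.

Since $\eta\in\mathfrak{T}$, we have $(\neg\eta\vee\bigvee_a\dia{a}\bot)\to\bot$ in $\mathfrak{T}$. Then Ind gives $\neg\beta\in\mathfrak{T}$, and therefore $\chi\in\mathfrak{T}$.
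\end{proof}

\section{Completeness for $\Ktwo$}

\subsection{Certificates}

\begin{definition}
A finite set $H$ of formulas \emph{certifies} $\phi$ if $\phi^T=\|\phi\|$ whenever $M$ is a countable model with $M\vDash H$ and $T=T(M,s)$ for a point $s$ of $M$.
\end{definition}

A finite superset of a certificate is again a certificate.

\begin{lemma}\label{lem:modal}
The empty set certifies $\top$ and each letter. If $H$ certifies $\psi$ and $\psi'$, then it certifies $\neg\psi$ and $\psi\wedge\psi'$, and $H\cup\{\psi\to[\breve a]\dia{a}\psi\}$ certifies $\dia{a}\psi$.
\end{lemma}
\begin{proof}
The last claim follows from Lemma \ref{lem:step}, and the others are immediate.
\end{proof}

Since $[a]\psi$ and $\neg\dia{a}\neg\psi$ agree in every model, this covers every way of forming formulas except $\mu$.

For fixed points, converse axioms for the subformulas are not enough. Consider
\[
\phi=\mu X.\bigl(q\vee\dia{b}X\vee\dia{a}[\breve a]X\bigr).
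\]
In a two-way model $\dia{a}[\breve a]X$ implies $X$, so $\phi$ says that $q$ can be reached by $b$-steps. Let $M$ have four points $s_0,s_1,s_2,r$, with $q$ true only at $s_2$, and let
\[
R_b=\{(s_0,s_0),(s_1,s_2)\},\quad R_{\breve b}=R_b^{-1},\quad R_a=\{(s_0,r),(s_1,r)\},\quad R_{\breve a}=\{(r,s_1)\}.
\]
The points $s_0$ and $s_1$ both satisfy $\phi$, and they agree on all its subformulas (with $\phi$ in place of $X$). The only edge which lacks its reverse is $(s_0,r)$. So $M$ satisfies the converse axioms for all Boolean combinations of these subformulas. Yet $\phi$ is false at the root of $T(M,s_0)$. A certificate has to mention a new formula which separates $s_0$ from $s_1$, and flattening will supply one.

\subsection{Substitution}

A certificate for $\psi$ must work for every interpretation of the letter $X$. We can therefore apply it to any formula, including one far more complicated than $\psi$.

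\begin{lemma}\label{lem:subst}
Suppose $H$ certifies $\psi$. For any formula $\theta$ and any countable $M$ with $M\vDash H[\theta/X]$,
\[
\psi^T(\|\theta\|)=\|\psi[\theta/X]\| .
\]
\end{lemma}
\begin{proof}
Let $M'$ be $M$ with $X$ reinterpreted as $\theta^M$. Then $M'\vDash H$ and $\psi^{M'}=\psi[\theta/X]^M$. Moreover $T(M',s)$ is $T(M,s)$ with $X$ reinterpreted as $\|\theta\|$. The claim is the definition of a certificate, applied to $M'$.
\end{proof}

\subsection{Collapsing}

For each formula $\phi$, the usual translation into MSO gives an $\alpha(x)$ which defines $\phi^T$. We write $\phi^\flat$ and $C_\phi$ for the formula and axioms which Theorem \ref{thm:flat} assigns to it.

\begin{lemma}\label{lem:collapse}
Let $\phi=\mu X.\psi$, and suppose $H$ certifies $\psi$. Then
\[
H[\phi/X]\ \cup\ H[\phi^\flat/X]\ \cup\ C_\phi
\]
certifies $\phi$.
\end{lemma}
\begin{proof}
Let $M$ be a countable model of this set. Lemma \ref{lem:subst} with $\theta=\phi$ gives
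\[
\psi^T(\|\phi\|)=\|\psi[\phi/X]\|=\|\phi\|.
\]
Since $\phi^T$ is the least fixed point of $\psi^T$, we have $\phi^T\subseteq\|\phi\|$.

For the other inclusion, Theorem \ref{thm:flat} gives $\|\phi^\flat\|=\phi^T$. Lemma \ref{lem:subst} with $\theta=\phi^\flat$ then gives
\[
\|\psi[\phi^\flat/X]\|=\psi^T(\|\phi^\flat\|)=\psi^T(\phi^T)=\phi^T=\|\phi^\flat\|.
\]
This holds in $T(M,s)$ for every $s$. Looking at the roots, we see that $(\phi^\flat)^M$ is a fixed point of $\psi^M$. Since $\phi^M$ is the least one, $\phi^M\subseteq(\phi^\flat)^M$. Therefore $\|\phi\|\subseteq\|\phi^\flat\|=\phi^T$.
\end{proof}

The certificate $H$ already contains flattenings of the fixed points inside $\psi$, and $X$ may occur in $H$ with either polarity. Neither fact plays any role in the proof.

\begin{theorem}\label{thm:certificates}
Every formula is certified by a finite set of converse axioms.
\end{theorem}
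\begin{proof}
By induction on the formula, using Lemmas \ref{lem:modal} and \ref{lem:collapse} and the closure of the converse axioms under substitution.
\end{proof}

\begin{theorem}\label{thm:twoway}
A formula belongs to $\Ktwo$ if and only if it is true at every point of every two-way model.
\end{theorem}
\begin{proof}
We have already noted soundness. Let $\phi$ be true in all two-way models, and let $H$ be a finite set of converse axioms certifying it. If $M$ is countable and $M\vDash H$ then, for each $s$, the formula $\phi$ is true at the root of $T(M,s)$, and hence at $s$. So $H\vDash\phi$, and $\phi\in\Ktwo$ by Lemma \ref{lem:lift}.
\end{proof}

\section{Completeness with Nominals}

\subsection{The Theory $\Hmu$}

Fix a modality $\un\in\mathbb{A}$ with $\breve{\un}=\un$, and a finite set of letters called \emph{nominals}. Nominals are never bound, and we never substitute for them.

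\begin{definition}
A \emph{hybrid model} is a two-way model in which $R_\un$ holds between all points and each nominal is true at exactly one point.

The \emph{hybrid axioms} are the converse axioms together with the formulas
\[
[\un]\phi\to\phi,\qquad [\un]\phi\to[a][\un]\phi,\qquad \dia{\un}i,\qquad \dia{\un}(i\wedge\phi)\to[\un](i\to\phi),
\]
for all $\phi$, all $a\in\mathbb{A}$ and all nominals $i$. The least theory containing them is $\Hmu$.
\end{definition}

These axioms are true in hybrid models and closed under substitution.

\subsection{Certificates}

Let $\approx$ be the least equivalence relation on the nodes of $T=T(M,s)$ which identifies any two nodes sharing a nominal, and let $\pi$ be the quotient map. We make the quotient into a two-way model $Q=Q(M,s)$. The relation $R_\un$ holds between all points. Every other relation, and every letter, is interpreted by its image under $\pi$.

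In this section, $H$ \emph{certifies} $\phi$ if $\pi^{-1}(\phi^Q)=\|\phi\|$ for every countable $M\vDash H$ and every $s$.

\begin{lemma}\label{lem:nominal}
For each $\psi$ there is a finite set $G(\psi)$ of hybrid axioms such that, when $M\vDash G(\psi)$:
\begin{enumerate}
\item if $\|\psi\|$ is nonempty then $\|\dia{\un}\psi\|$ contains every node,
\item $\|\psi\|$ is a union of $\approx$-classes.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $\eta=[\un]\neg\psi$. We include $\eta\to\neg\psi$ and, for all $a$, both $\eta\to[a]\eta$ and $\neg\eta\to[a]\dia{\breve a}\neg\eta$. By Lemma \ref{lem:step}, a node in $\|\eta\|$ has no neighbor in $\|\neg\eta\|$. So $\|\eta\|$ is empty or contains every node. Since it is disjoint from $\|\psi\|$, (1) follows.

For (2), we include, for each nominal $i$, the axioms giving (1) for $i\wedge\psi$, together with $\dia{\un}(i\wedge\psi)\to[\un](i\to\psi)$ and $[\un](i\to\psi)\to(i\to\psi)$. If one node in $\|i\|$ belongs to $\|\psi\|$, these make $i\to\psi$ true at $e(t)$ for every node $t$. So all of $\|i\|$ is contained in $\|\psi\|$.
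\end{proof}

\begin{lemma}\label{lem:hybridcert}
Every formula is certified by a finite set of hybrid axioms.
\end{lemma}
\begin{proof}
By induction on the formula. A letter $p$ is certified by $G(p)$, and the Boolean cases are immediate. Let $H$ certify $\psi$. Then $H\cup G(\psi)$ certifies $\dia{\un}\psi$, by Lemma \ref{lem:nominal}(1) and the fact that a node in $\|\dia{\un}\psi\|$ has a child in $\|\psi\|$.

For $a\neq\un$, we add $\psi\to[\breve a]\dia{a}\psi$ and $G(\dia{a}\psi)$ to $H$. By Lemma \ref{lem:step}, $\pi(t)$ satisfies $\dia{a}\psi$ exactly when some $t'\approx t$ is in $\|\dia{a}\psi\|$. By Lemma \ref{lem:nominal}(2), this is equivalent to $t\in\|\dia{a}\psi\|$.

Let $\phi=\mu X.\psi$. Reinterpreting $X$ changes neither $\approx$ nor the relations of $Q$. So the proof of Lemma \ref{lem:subst} shows that, when $M\vDash H[\theta/X]$,
\begin{equation}\label{eq:hybrid}
\pi^{-1}\bigl(\psi^Q(\pi\|\theta\|)\bigr)=\|\psi[\theta/X]\| .
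\end{equation}
The relation $\approx$ is MSO-definable in $T$, and subsets of $Q$ correspond to unions of $\approx$-classes. Hence some MSO formula $\alpha(x)$ defines $\pi^{-1}(\phi^Q)$ in every $T(M,s)$. We claim that $H[\phi/X]\cup H[\alpha^\flat/X]\cup C_\alpha$ certifies $\phi$.

Taking $\theta=\phi$ in \eqref{eq:hybrid} shows that $S=\pi\|\phi\|$ is a fixed point of $\psi^Q$ and that $\pi^{-1}(S)=\|\phi\|$. So $\pi^{-1}(\phi^Q)\subseteq\|\phi\|$. Next, $\|\alpha^\flat\|=\pi^{-1}(\phi^Q)$, so taking $\theta=\alpha^\flat$ gives
\[
\|\psi[\alpha^\flat/X]\|=\pi^{-1}(\psi^Q(\phi^Q))=\pi^{-1}(\phi^Q)=\|\alpha^\flat\|.
\]
As $s$ is arbitrary, $(\alpha^\flat)^M$ is a fixed point of $\psi^M$. Therefore $\|\phi\|\subseteq\|\alpha^\flat\|=\pi^{-1}(\phi^Q)$.
\end{proof}

\begin{theorem}\label{thm:hybrid}
A formula belongs to $\Hmu$ if and only if it is true at every point of every hybrid model.
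\end{theorem}
\begin{proof}
Soundness is clear. Given a valid $\phi$, let $H$ consist of a certificate from Lemma \ref{lem:hybridcert} and the axioms $\dia{\un}i$. If $M$ is countable and $M\vDash H$, then every nominal is true somewhere in $T(M,s)$, so $Q(M,s)$ is a hybrid model. Hence $\phi$ is true at $s$. So $H\vDash\phi$, and Lemma \ref{lem:lift} applies.
\end{proof}

\section{Completeness for Guarded Fixed-Point Logics}

\subsection{Theories}

Fix a finite relational signature $\sigma$. We use first-order logic with equality and relation variables, extended by formulas $(\mu X\bar z.\psi)(\bar y)$. Here $X$ has arity $|\bar z|$ and occurs only positively in $\psi$, and the free individual variables of $\psi$ are among $\bar z$. Such a formula says that $\bar y$ belongs to the least fixed point of $\psi$. We call all of these \emph{first-order $\mu$-formulas}, to distinguish them from the \emph{modal} formulas used so far. A first-order $\mu$-formula is \emph{valid} if it is true in all nonempty structures under all assignments to its free variables.

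\begin{definition}
The system $\FOmu$ is a Hilbert calculus for first-order logic with equality in this language, together with
\[
\mathrm{Cl}\colon\ \psi[\phi/X]\to\phi,\qquad\qquad
\mathrm{Ind}\colon\ \frac{\psi[\theta/X]\to\theta}{\phi\to\theta},
\]
where $\phi=(\mu X\bar z.\psi)(\bar z)$ and the free individual variables of $\theta$ are among $\bar z$. We write $\vdash$ for provability in $\FOmu$.
\end{definition}

This system is sound. By induction on derivations, its theorems are closed under substituting such a $\theta(\bar z)$ for a relation variable. With Cl and Ind it follows, as usual, that provably equivalent subformulas can be exchanged.

It is convenient to work with one class which covers both of the logics we are interested in.

\begin{definition}
A \emph{guard} is an equation or an atom whose relation symbol is in $\sigma$. It \emph{guards} $\psi$ if it contains every free individual variable of $\psi$. The class $\mathcal{G}$ is given by:
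\begin{itemize}
\item every atom, including each $X(\bar y)$, is in $\mathcal{G}$,
\item $\mathcal{G}$ is closed under $\neg$, $\wedge$, $\vee$ and the formation of fixed points,
\item if $\psi_j\in\mathcal{G}$ and $\gamma_j$ guards $\psi_j$ for each $j\leq m$, then $\mathcal{G}$ contains
\begin{equation}\label{eq:cq}
\exists\bar y\bigwedge_{j\leq m}(\gamma_j\wedge\psi_j).
\end{equation}
\end{itemize}
\end{definition}

Guarded fixed-point logic \cite{GW} is the part of $\mathcal{G}$ in which \eqref{eq:cq} has a single conjunct $\gamma\wedge\psi$. Universal quantifiers and greatest fixed points are defined by duality.

Guarded negation fixed-point logic \cite{BCS} is generated from atoms by $\wedge$, $\vee$, $\exists$, negations $\gamma\wedge\neg\psi$ where $\gamma$ guards $\psi$, and fixed points with a body of the form $\gd(\bar z)\wedge\psi$. Here $\gd(\bar z)$ says that the entries of $\bar z$ occur together in a true guard. It is a finite disjunction of formulas $\exists\bar w\,(\gamma(\bar w)\wedge\bigwedge_lz_l=w_{f(l)})$.

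\begin{lemma}\label{lem:gn}
Every formula of guarded negation fixed-point logic without free relation variables is provably equivalent to a formula in $\mathcal{G}$.
\end{lemma}
\begin{proof}
Let $\phi$ and $\phi'$ be the least fixed points of $\gd\wedge\psi$ and of $\gd\wedge\psi[\gd\wedge X/X]$. By Ind, both provably imply $\gd$. So each is provably closed under the operator defining the other, and $\vdash\phi\leftrightarrow\phi'$ by Ind.

We may therefore assume that every subformula $\xi(\bar y)$ which is a fixed point, or an atom with a relation variable, occurs as part of a conjunction $\gd(\bar y)\wedge\xi(\bar y)$. This conjunction is provably equivalent to a disjunction of formulas
\[
\exists\bar w\,\Bigl(\gamma(\bar w)\wedge\xi(w_{f(1)},\ldots,w_{f(r)})\wedge\bigwedge_ly_l=w_{f(l)}\Bigr),
\]
in which $\xi$ is guarded by $\gamma$. Every guard also guards itself. Working from the inside out, we now move disjunctions and existential quantifiers outward as far as the nearest negation or fixed point. This preserves polarities and produces disjunctions of formulas of the form \eqref{eq:cq}.
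\end{proof}

For the rest of the section we fix $\phi_0\in\mathcal{G}$, and a number $k$ larger than the length of $\phi_0$ and the arities in $\sigma$. We write $[k]=\{1,\ldots,k\}$ and fix variables $\bar x=x_1,\ldots,x_k$. An \emph{instance} of a formula $\eta(z_1,\ldots,z_r)$ is a formula $\eta(x_{\ii})=\eta(x_{i_1},\ldots,x_{i_r})$ with $\ii\in[k]^r$.

\subsection{Embedding}

We now interpret a modal language in $\FOmu$, with $k$-tuples playing the role of points. The modalities are the relations $\rho\subseteq[k]\times[k]$, with $\breve\rho=\rho^{-1}$. There is a letter $p_\eta$ for each first-order $\mu$-formula $\eta$ whose free individual variables are among $\bar x$.

\begin{definition}
For a modal formula $\chi$, we define a first-order $\mu$-formula $\chi^*(\bar x)$. The translation commutes with the Boolean connectives, and:
\begin{itemize}
\item $(p_\eta)^*$ is $\eta$,
\item $([\rho]\chi)^*$ is $\forall\bar w\,(\bigwedge_{(i,j)\in\rho}x_i=w_j\to\chi^*(\bar w))$,
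\item $(\mu p.\chi)^*$ is $(\mu Z\bar x.\chi^*)(\bar x)$, after the bound letter $p$ has been renamed to $p_{Z(\bar x)}$ for a fresh $k$-ary relation variable $Z$.
\end{itemize}
We call $\chi$ \emph{derivable} if $\vdash\chi^*$.
\end{definition}

\begin{lemma}\label{lem:embed}
The derivable formulas form a theory which contains every converse axiom. In particular, if $H$ is a finite set of derivable formulas and $H\vDash\chi$, then $\chi$ is derivable.
\end{lemma}
\begin{proof}
The translation commutes with substitution for a bound letter, so it takes Cl and Ind to Cl and Ind. The other axioms and rules of $\Kmu$, and the converse axioms, become axioms, theorems or derived rules of first-order logic. The last claim is Lemma \ref{lem:lift}.
\end{proof}

\subsection{Structures from Trees}

\begin{definition}
Let $T=T(M,s)$. Write $i=_tj$ if $t\in\|p_{x_i=x_j}\|$. Let $\sim$ be the equivalence relation on pairs $(t,i)$, with $t$ a node and $i\in[k]$, generated by two kinds of steps:
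\begin{itemize}
\item $(t,i)\sim(t,j)$ when $i=_tj$,
\item $(t,i)\sim(u,j)$ when $(t,u)\in R_\rho$ in $T$ and $(i,j)\in\rho$.
\end{itemize}
We write $[t,i]$ for the class of $(t,i)$, and $[t,\ii]$ for $([t,i_1],\ldots,[t,i_r])$. For a formula $\eta(\bar z)$, let
\[
\widehat\eta=\{[t,\ii]\mid t\in\|p_{\eta(x_{\ii})}\|\}.
\]
The structure $D=D(M,s)$ has the classes as its elements. It interprets each relation symbol or relation variable $R$ by $\widehat{R(\bar z)}$.

The \emph{bag} of $t$ is $\{[t,i]\mid i\in[k]\}$. A tuple is \emph{local} if its entries lie in one bag, and $\Loc$ is the set of local tuples.
\end{definition}

Only local tuples can be described by letters. The next lemma says that, for formulas in $\mathcal{G}$, no others are needed.

\begin{lemma}\label{lem:local}
Let $\psi$ be a subformula of $\phi_0$.
\begin{enumerate}
\item Whether $\psi$ holds in $D$ of a local tuple depends only on the local tuples in the interpretations of its free relation variables.
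\item If $\phi=(\mu X\bar z.\psi)(\bar z)$, then $\phi^D\cap\Loc$ is the least fixed point of the operator $S\mapsto\psi^D(S)\cap\Loc$.
\item For each $\ii$ there is an MSO formula $\alpha(x)$ such that, for all $M$, $s$ and $t$, we have $T\vDash\alpha(t)$ if and only if $D\vDash\psi([t,\ii])$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (1) and (2) together by induction on formulas. The arguments of a true guard lie in one bag, so in \eqref{eq:cq} each $\psi_j$ only has to be evaluated at local tuples. For a fixed point, (1) for the body shows, by transfinite induction, that the local part of each stage of the iteration is the corresponding stage for the operator in (2). This gives (2), and with it (1) for the fixed point.

For (3), an element of $D$ is represented by a node and an index in $[k]$. The relation $\sim$ is MSO-definable, since it is reachability in a graph defined on $k$ copies of $T$. A set of local $r$-tuples is represented by $k^r$ sets of nodes, one for each tuple of indices. So quantification over elements of $D$, and over sets of local tuples, can be expressed in MSO. We translate $\psi$ by induction, evaluating each $\psi_j$ in \eqref{eq:cq} at a bag containing its guard. By (2), we can translate a fixed point as the intersection of all sets of local tuples which are closed under its operator.
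\end{proof}

In an arbitrary $M$, different nodes may disagree about the same tuple. Finitely many derivable formulas rule this out.

\begin{definition}
For $\eta(z_1,\ldots,z_r)$, the set $\Coh(\eta)$ consists of the following formulas, for all $\ii,\jj\in[k]^r$ and all $\rho$ containing every pair $(i_l,j_l)$:
\begin{itemize}
\item[(a)] $p_{\eta(x_{\ii})}\to[\rho]p_{\eta(x_{\jj})}$ and $\neg p_{\eta(x_{\ii})}\to[\rho]\neg p_{\eta(x_{\jj})}$,
\item[(b)] $\bigwedge_lp_{x_{i_l}=x_{j_l}}\to(p_{\eta(x_{\ii})}\leftrightarrow p_{\eta(x_{\jj})})$.
\end{itemize}
We set $\Eq=\Coh(z_1=z_2)\cup\{p_{x_i=x_i}\mid i\in[k]\}$.
\end{definition}

All of these formulas are derivable, by the equality axioms.

\begin{lemma}\label{lem:coherent}
Suppose $M\vDash\Eq$.
\begin{enumerate}
\item $[t,i]=[t,j]$ if and only if $i=_tj$.
\item An element in the bags of $t$ and $u$ is in every bag on the path between them.
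\item If also $M\vDash\Coh(\eta)$ and $[t,\ii]=[u,\jj]$, then $t\in\|p_{\eta(x_{\ii})}\|$ if and only if $u\in\|p_{\eta(x_{\jj})}\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
By reflexivity and (b), each $=_t$ is an equivalence relation. Suppose $(t,i)\sim(u,j)$, and take a chain of generating steps between them which crosses as few edges as possible. We claim that it follows the path from $t$ to $u$.

If not then, since $T$ is a tree, the chain at some point crosses an edge $(v,v')\in R_\rho$ and next crosses the same edge back. Say it moves from $(v,h)$ to $(v',h')$, then within $v'$ to $(v',l')$, and then to $(v,l)$. We have $(h,h'),(l,l')\in\rho$ and $h'=_{v'}l'$. So (a) gives $h=_vl$, and both crossings can be removed, a contradiction.

Parts (1) and (2) follow at once. For (3), follow such chains for all the coordinates simultaneously, using (b) at each node of the path and (a) at each edge.
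\end{proof}

\subsection{Certificates}

\begin{definition}
Let $\eta(x_{\ii})$ be an instance of a subformula of $\phi_0$. A \emph{certificate} for it is a finite set $H$ of derivable modal formulas such that, for every countable $M\vDash H$, every $s$ and every node $t$,
\[
D(M,s)\vDash\eta([t,\ii])\quad\text{if and only if}\quad t\in\|p_{\eta(x_{\ii})}\| .
\]
We say that $\eta$ is \emph{certified} if each of its instances has a certificate.
\end{definition}

There are finitely many instances, so a certified formula has one certificate which works for all of them.

\begin{lemma}\label{lem:fobool}
Atoms are certified, and Boolean combinations of certified formulas are certified.
\end{lemma}
\begin{proof}
For an atom $\eta$, the set $\Eq\cup\Coh(\eta')$ is a certificate by Lemma \ref{lem:coherent}, where $\eta'$ applies the same relation to distinct variables. For the connectives, we add formulas such as $p_{\neg\eta}\leftrightarrow\neg p_\eta$ and $p_{\eta\wedge\xi}\leftrightarrow p_\eta\wedge p_\xi$, for all instances.
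\end{proof}

The witnesses for a formula of the form \eqref{eq:cq} may be spread over many bags. We deal with this by cutting the formula into pieces along the tree.

\begin{lemma}\label{lem:cq}
Let $\phi=\exists\bar y\bigwedge_{j\leq m}\beta_j$, where $\beta_j=\gamma_j\wedge\psi_j$, be a subformula of $\phi_0$ of the form \eqref{eq:cq}. If every $\beta_j$ is certified then so is $\phi$.
\end{lemma}
\begin{proof}
Let $Y=\{y_1,\ldots,y_n\}$ consist of the free variables $y_1,\ldots,y_r$ of $\phi$, followed by the quantified ones. Note that $n\leq k$. For a set $J$ of indices of conjuncts and $B\subseteq Y$, let $\eta_{J,B}$ be obtained from $\bigwedge_{j\in J}\beta_j$ by existentially quantifying the variables in $Y\setminus B$. The formula $\phi$ is one of these. If $g$ maps the free variables of $\eta$ to $[k]$, we write $\eta^g$ for the corresponding instance.

Let $\mathcal{Q}$ be the finite set of all instances of the $\beta_j$ and the $\eta_{J,B}$. Let $H$ consist of:
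\begin{itemize}
\item $\Eq$, every $\Coh(\eta_{J,B})$, and certificates for the $\beta_j$,
\item every derivable implication $\bigwedge_{\xi\in\mathcal{Q}'}p_\xi\to p_\eta$ with $\mathcal{Q}'\subseteq\mathcal{Q}$ and $\eta\in\mathcal{Q}$,
\item for each $\ii\in[k]^r$, the derivable formula
\[
p_{\phi(x_{\ii})}\to\dia{\rho_{\ii}}\bigwedge_{j\leq m}p_{\beta_j(x_1,\ldots,x_n)},
\qquad\text{where }\rho_{\ii}=\{(i_l,l)\mid l\leq r\}.
\]
\end{itemize}

Let $M\vDash H$. If $t\in\|p_{\phi(x_{\ii})}\|$, the last formula gives a child $u$ of $t$ such that $[u,1],\ldots,[u,n]$ satisfy every $\beta_j$, and $[u,l]=[t,i_l]$ for $l\leq r$. So $D\vDash\phi([t,\ii])$.

For the converse, let $h\colon Y\to D$ satisfy every $\beta_j$. Since $\gamma_j$ is a guard, there is a node $u_j$ whose bag contains the values of all the free variables of $\beta_j$. It suffices to prove the following for all $J$, $B$ and $t$:
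\[
\text{if }g\colon B\to[k]\text{ and }h(y)=[t,g(y)]\text{ for all }y\in B,\text{ then }t\in\|p_{\eta^g_{J,B}}\| .
\]
We use induction on the greatest distance from $t$ to a node $u_j$ with $j\in J$.

Let $B'\supseteq B$ be the set of all variables whose value is in the bag of $t$, and extend $g$ to $B'$ so that $h(y)=[t,g(y)]$ still holds. We split $J$ into groups. The group $J_0$ contains those $j$ with $u_j=t$. For each neighbor $u$ of $t$, the group $J_u$ contains those $j$ for which the path from $t$ to $u_j$ passes through $u$.

For $j\in J_0$, the certificate for $\beta_j$ gives $t\in\|p_{\beta_j^g}\|$. For nonempty $J_u$, let $B_u$ be the set of variables in $B'$ which are free in some $\beta_j$ with $j\in J_u$. By Lemma \ref{lem:coherent}(2), their values lie in the bag of $u$. The inductive hypothesis at $u$, followed by Lemma \ref{lem:coherent}(3), gives $t\in\|p_{\eta^g_{J_u,B_u}}\|$.

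By Lemma \ref{lem:coherent}(2) again, a variable outside $B'$ is free in the conjuncts of at most one group, and that group is not $J_0$. So the formulas $\beta_j^g$ and $\eta^g_{J_u,B_u}$ just obtained together imply $\eta^g_{J,B'}$, and hence $\eta^g_{J,B}$, in first-order logic. The corresponding implication is in $H$, so $t\in\|p_{\eta^g_{J,B}}\|$.
\end{proof}

\subsection{Collapsing}

We again apply a certificate for the body twice, once to the fixed point and once to its flattening. There is one new feature. The formula $\mu X\bar z.\psi$ is now hidden inside a letter, so $M$ does not know that it is a least fixed point. We therefore lift the closure of the flattening to a proof in $\FOmu$ and apply Ind there.

\begin{lemma}\label{lem:focollapse}
Let $\phi=(\mu X\bar z.\psi)(\bar z)$, where $\mu X\bar z.\psi$ occurs in $\phi_0$. If $\psi$ is certified then so is $\phi$.
\end{lemma}
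\begin{proof}
Let $r=|\bar z|$, and let $H$ be a certificate for all instances of $\psi$. Write $L(S)=\psi^D(S)\cap\Loc$ and $F=\phi^D\cap\Loc$. By Lemma \ref{lem:local}(2), $F$ is the least fixed point of $L$.

For any first-order $\mu$-formula $\theta(\bar z)$, let $H[\theta/X]$ be obtained by replacing each letter $p_\eta$ with $p_{\eta[\theta/X]}$. Its members are derivable, because the theorems of $\FOmu$ are closed under substitution. Given $M\vDash H[\theta/X]$, let $M'$ interpret each $p_\eta$ as $M$ interprets $p_{\eta[\theta/X]}$. Then $M'\vDash H$, and $D(M',s)$ is $D(M,s)$ with $X$ reinterpreted as $\widehat\theta$. So for all $t$ and $\ii$,
\begin{equation}\label{eq:fosubst}
[t,\ii]\in L(\widehat\theta\,)\quad\text{if and only if}\quad t\in\|p_{\psi[\theta/X](x_{\ii})}\| .
\end{equation}

First take $\theta=\phi$. Let $H_1$ consist of $H[\phi/X]$ and the formulas $p_{\psi[\phi/X](x_{\ii})}\to p_{\phi(x_{\ii})}$, which are derivable by Cl. If $M\vDash H_1$ then \eqref{eq:fosubst} gives $L(\widehat\phi\,)\subseteq\widehat\phi$, so $F=L(F)\subseteq L(\widehat\phi\,)$. Using \eqref{eq:fosubst} once more,
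\begin{equation}\label{eq:first}
[t,\ii]\in F\quad\text{implies}\quad t\in\|p_{\phi(x_{\ii})}\| .
\end{equation}

Next, Lemma \ref{lem:local}(3) gives an MSO formula $\alpha(x)$ which holds at $t$ exactly when $([t,1],\ldots,[t,r])\in F$. Let $\alpha^\flat$ and $C_\alpha$ be as in Theorem \ref{thm:flat}, and set
\[
\theta(\bar z)=\exists w_1\cdots\exists w_k\,\Bigl(\bigwedge_{l\leq r}z_l=w_l\ \wedge\ (\alpha^\flat)^*(\bar w)\Bigr).
\]
With $\rho_{\ii}=\{(i_l,l)\mid l\leq r\}$, let $H_2$ consist of $C_\alpha$, $H[\theta/X]$ and, for every $\ii$, the derivable formulas
\[
\dia{\rho_{\ii}}\top\qquad\text{and}\qquad p_{\theta(x_{\ii})}\leftrightarrow\dia{\rho_{\ii}}\alpha^\flat .
\]
Suppose $M\vDash H_2$. Each node $t$ has a $\rho_{\ii}$-child. Every such child $u$ satisfies $([u,1],\ldots,[u,r])=[t,\ii]$, and so belongs to $\|\alpha^\flat\|$ exactly when $[t,\ii]\in F$. Therefore
\begin{equation}\label{eq:second}
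t\in\|p_{\theta(x_{\ii})}\|\quad\text{if and only if}\quad[t,\ii]\in F .
\end{equation}
In particular $\widehat\theta=F$, so $L(\widehat\theta\,)=F$. Comparing \eqref{eq:fosubst} with \eqref{eq:second} at the root of each $T(M,s)$, we obtain
\[
H_2\vDash p_{\psi[\theta/X](x_1,\ldots,x_r)}\to p_{\theta(x_1,\ldots,x_r)} .
\]
By Lemma \ref{lem:embed}, $\vdash\psi[\theta/X]\to\theta$, and so $\vdash\phi\to\theta$ by Ind. Hence the set $H_3$ of all formulas $p_{\phi(x_{\ii})}\to p_{\theta(x_{\ii})}$ consists of derivable formulas.

If $M\vDash H_2\cup H_3$, then \eqref{eq:second} gives the converse of \eqref{eq:first}. So $H_1\cup H_2\cup H_3$ is a certificate for every instance of $\phi$.
\end{proof}

\begin{theorem}\label{thm:guarded}
A formula in $\mathcal{G}$ is provable in $\FOmu$ if and only if it is valid. In particular, let $\phi$ be a formula of guarded fixed-point logic or of guarded negation fixed-point logic, without free relation variables. Then $\FOmu$ proves $\phi$ if $\phi$ is valid, and proves $\neg\phi$ if $\phi$ is unsatisfiable.
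\end{theorem}
\begin{proof}
We have already noted soundness. Let $\phi_0\in\mathcal{G}$ be valid, and rename its free variables to be among $\bar x$. By Lemmas \ref{lem:fobool}, \ref{lem:cq} and \ref{lem:focollapse}, and induction on subformulas, $\phi_0$ has a certificate $H$. If $M$ is countable and $M\vDash H$ then, for each $s$, the formula $\phi_0$ is true in $D(M,s)$ under every assignment, so $p_{\phi_0}$ is true at $s$. Thus $H\vDash p_{\phi_0}$, and $\vdash\phi_0$ by Lemma \ref{lem:embed}.

The remaining claims follow from Lemma \ref{lem:gn} and the closure of $\mathcal{G}$ under negation.
\end{proof}

\end{document}
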